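\documentclass[12pt]{article}
\usepackage[paper=letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Many cliques in bounded-degree hypergraphs\\ beyond the divisible case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakraborti and Chen proved that, among graphs with $m$ edges and maximum degree at most $r-1$, disjoint copies of $K_r$ together with one colex graph have the most $t$-cliques. For $s$-graphs with $i$-degree at most $\binom{r-i}{s-i}$, Kirsch and Radcliffe gave a bound that is attained when $\binom rs$ divides $m$, and asked what happens otherwise.

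We show that the answer depends on $t$. Let $r$ be large. If $t\ge 3s$, or if $s=2i$ and $t\ge s+i$, then such an $s$-graph with $a\binom rs+\binom xs$ edges, where $x<r$, has at most $a\binom rt+\binom xt$ cliques of size $t$. Moreover the construction of Chakraborti and Chen is exactly optimal whenever $\binom xs\le(1-\eps)\binom rs$. For small remainders it is optimal for every $t\ge s+i$. This threshold is sharp: both statements fail whenever $s<t<s+i$.
\end{abstract}

\section{Introduction}

A generalized Tur\'an problem asks how many copies of one graph can occur in a host that obeys some restriction; see Alon and Shikhelman \cite{AS}. Here we count cliques, the restriction is a bound on degrees, and the host is a uniform hypergraph with a prescribed number of edges.

\subsection{Exact results for graphs}

Let $k^t(G)$ denote the number of $t$-cliques in $G$. For graphs of maximum degree at most $r-1$, Wood \cite{Wood} gave bounds on $k^t(G)$ that are sharp when the vertices, or the edges, can be used up exactly by copies of $K_r$. The remaining cases are harder. The vertex version was conjectured by Gan, Loh, and Sudakov \cite{GLS}, who reduced it to $t=3$.

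\begin{thm}[Chase \cite{Chase}; see also Chao and Dong \cite{CD}]\label{thm:chase}
Let $t\ge3$. A graph with maximum degree at most $r-1$ on $ar+b$ vertices, where $0\le b<r$, has at most $a\binom rt+\binom bt$ cliques of size $t$.
\end{thm}

For the edge version, let $\cC_s(b)$ be the $s$-graph formed by the first $b$ sets of size $s$ in colex order, and put $k^t_s(b)=k^t(\cC_s(b))$.

\begin{thm}[Chakraborti and Chen \cite{CC}]\label{thm:cc}
Let $t\ge3$. A graph with maximum degree at most $r-1$ and $a\binom r2+b$ edges, where $0\le b<\binom r2$, has at most $a\binom rt+k^t_2(b)$ cliques of size $t$.
\end{thm}

\subsection{Hypergraph definitions and results}

Throughout, $1\le i<s<t\le r$, and we write $N_s=\binom rs$ and $N_t=\binom rt$.

\begin{defn}
We identify an $s$-graph $\cH$ with its edge set. A \emph{clique} is a set of at least $s$ vertices all of whose $s$-subsets are edges. The \emph{neighborhood} of an $i$-set $I$ is $\cH(I)=\{E\setminus I: I\subseteq E\in\cH\}$, and its \emph{degree} is $d(I)=|\cH(I)|$. We call $\cH$ \emph{$r$-bounded} if $d(I)\le\binom{r-i}{s-i}$ for every $i$-set $I$.
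\end{defn}

\begin{thm}[Kirsch and Radcliffe \cite{KR}]\label{thm:kr}
An $r$-bounded $s$-graph with $m$ edges has at most $mN_t/N_s$ cliques of size $t$. Disjoint copies of the complete $s$-graph $K^{(s)}_r$ attain this bound.
\end{thm}

Problem 1(b) of \cite{KR} asks for the maximum when $N_s$ does not divide $m$. To state our answer, write a real number $b\ge0$ as $\binom xs$ with $x\ge s-1$. Put $L(b)=\binom xt$ if $x\ge t-1$, and $L(b)=0$ otherwise. For $m=aN_s+b$ with $0\le b<N_s$, define
\[
g(m)=aN_t+k^t_s(b)\qquad\text{and}\qquad G(m)=aN_t+L(b).
\]
The disjoint union $aK_r^{(s)}\cup\cC_s(b)$ is $r$-bounded, and it has $m$ edges and $g(m)$ cliques of size $t$. We have $g(m)\le G(m)$, with equality when $b=\binom xs$ for an integer $x$. If $b/N_s$ stays away from $0$ and $1$, then $G(m)$ is smaller than the bound in Theorem~\ref{thm:kr} by an amount of order $r^t$.

\begin{thm}\label{thm:main}
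Suppose that $t\ge3s$, or that $s=2i$ and $t\ge s+i$. Let $\cH$ be an $r$-bounded $s$-graph with $m=aN_s+b$ edges, where $0\le b<N_s$.
\begin{enumerate}[a)]
\item If $r\ge r_0(t)$, then $k^t(\cH)\le G(m)$.
\item If $\eps>0$, $r\ge r_0(t,\eps)$ and $b\le(1-\eps)N_s$, then $k^t(\cH)\le g(m)$. Equality holds for $aK_r^{(s)}\cup\cC_s(b)$.
\end{enumerate}
\end{thm}

Near the multiples of $N_s$ we can treat every $t\ge s+i$.

\begin{thm}\label{thm:local}
For $t\ge s+i$ there are $\eps_0>0$ and $r_0$, depending only on $t$, such that the following holds for $r\ge r_0$. Let $\cH$ be an $r$-bounded $s$-graph with $m=aN_s+b$ edges, where $0\le b<N_s$. If $b\le\eps_0N_s$ then $k^t(\cH)\le g(m)$, and if $b\ge(1-\eps_0)N_s$ then $k^t(\cH)\le G(m)$.
\end{thm}

The condition $t\ge s+i$ is necessary. Thus Theorem~\ref{thm:cc} does not extend verbatim to any $i\ge2$.

\begin{thm}\label{thm:false}
Suppose that $s<t<s+i$. There is $c>0$ such that, for all large $r$ and all $a\ge1$, some $r$-bounded $s$-graph with $m=aN_s+b$ edges, where $0<b=O(r^{s-1})$, has at least $G(m)+cr^{t-1}$ cliques of size $t$.
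\end{thm}

In particular, when $s=2i$ and $r$ is large, the bound $G(m)$ holds for all $m$ if and only if $t\ge s+i$. We expect the bound $g(m)$ to hold for all $r$ and $m$ whenever $t\ge s+i$, but we do not prove this. Section~\ref{sec:open} lists the cases that remain.

\subsection{Related work and methods}

The bounds of \cite{KR} were localized by Kirsch and Nir \cite{KN}. They were extended to norms of the degree sequence by Chao, Dong, Shen, and Yang \cite{CDSY} and by Hou and Zhao \cite{HZ}. These results do not determine the effect of the remainder $b$. Jung \cite{Jung} studied the related problem of minimizing shadows under a bound on vertex degrees.

As in Chase's proof, we delete one clique-like piece and apply induction. Section~\ref{sec:KK} collects facts related to the Kruskal--Katona theorem. In Section~\ref{sec:find} we find the piece, by applying Theorem~\ref{thm:chase} or an eigenvalue bound to an auxiliary graph. Bounding closed walks through the sum of the squared eigenvalues is classical; see Rivin \cite{Rivin}. Our use of the entropy of a random ordered clique follows \cite{CY,CDSY}, and the comparison of moments is of Markov--Krein type \cite{KS}. In Section~\ref{sec:remove} we delete the piece. The threshold $s+i$ arises there from the Efron--Stein decomposition \cite{ES}. Section~\ref{sec:extremal} completes the proofs.

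\section{The Kruskal--Katona Theorem}\label{sec:KK}

From now on $i,s,t$ are fixed, and we abbreviate $k^t_s(b)$ to $k(b)$. Asymptotic statements refer to sequences indexed by $r\to\infty$, and we pass to subsequences freely. Unless we say otherwise, the positive constants $c$ and $C$, and those implicit in $O(\cdot)$, depend only on $t$. We use three known results.

\begin{thm}[Kruskal \cite{Kruskal}, Katona \cite{Katona}, Lov\'asz \cite{Lovasz}]\label{thm:kk}
An $s$-graph with $m$ edges has at most $k(m)\le L(m)$ cliques of size $t$. Among all uniform families of a given size, a colex initial segment has the smallest shadow on every level.
\end{thm}

\begin{thm}[Shearer \cite{CGFS}]\label{thm:shearer}
Let $\cA$ be a finite set of sequences of length $q$, and let $1\le p\le q$. Writing $\cA_P$ for the projection to the coordinates in $P$, we have
\[
|\cA|^{\binom{q-1}{p-1}}\le\prod_{P\in\binom{[q]}p}|\cA_P|.
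\]
In particular, if every $|\cA_P|\le z^p$, then $|\cA|\le z^q$.
\end{thm}

\begin{thm}[Keevash {\cite[Theorem 2]{Keevash}}]\label{thm:keevash}
For $p\ge1$ and $\eps>0$ there is $\delta>0$ with the following property. If a $p$-graph with $\binom xp$ edges has more than $(1-\delta)\binom x{p+1}$ cliques of size $p+1$, then some set of $\lceil x\rceil$ vertices contains all but at most $\eps\binom xp$ of its edges.
\end{thm}

\subsection{The extremal functions}

For $0\le y\le\binom ns$ put $U_n(y)=\binom nt-k\bigl(\binom ns-y\bigr)$. This is the least possible number of $t$-subsets of $[n]$ that contain at least one of $y$ given $s$-subsets.

\begin{lem}\label{lem:facts}
The following hold.
\begin{enumerate}[a)]
\item $L$ is convex and nondecreasing, and its slope at $(1+o(1))N_s$ is $(t/s+o(1))N_t/N_s$.
\item $k$ and $G$ are superadditive, $G(m)\le mN_t/N_s$, and $G(m)-g(m)\le r^{t-1}$.
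\item $U_n$ is subadditive, and $yN_t/N_s\le U_r(y)\le y\binom{r-s}{t-s}$.
\item If $b+y\le\binom ns$, then $k(b+y)-k(b)\le U_n(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $P(x)=\binom xs$ and $\binom xt=P(x)A(x)$. For $x>t-1$ the slope of $L$ at $P(x)$ is $A+A'P/P'$. Each of $A$, $A'$ and $P/P'$ is nonnegative and nondecreasing there, and a) follows.

Disjoint unions show that $k$ is superadditive. By convexity, $G(m)$ is the maximum of $\sum L(m_l)$ subject to $\sum m_l=m$ and $0\le m_l\le N_s$. So $G$ is superadditive and $G(m)\le mN_t/N_s$. If $\binom ns\le b<\binom{n+1}s$, then $L(b)-k(b)\le\binom n{t-1}$. This proves b).

Taking complements, $U_n(y)$ is the least size of the $(n-t)$-shadow of $y$ sets of size $n-s$. By Theorem~\ref{thm:kk} this minimum is unchanged if we enlarge the ground set, so disjoint unions show that it is subadditive. The bounds in c) follow from this and from $k(N_s-y)\le(N_s-y)N_t/N_s$. Finally, with $z=\binom ns-b-y$, we have $k(b+y)-k(b)=U_n(y+z)-U_n(z)\le U_n(y)$.
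\end{proof}

Part d) improves by a constant factor when $b$ is not close to $N_s$.

\begin{lem}\label{lem:strict}
For each $\eps>0$ there is $\delta>0$ such that, whenever $y=o(N_s)$ and $b+y\le(1-\eps)N_s$, we have $k(b+y)-k(b)\le(1-2\delta)U_r(y)$ for large $r$.
\end{lem}

\begin{proof}
Assume $y\ge1$. Fix $\rho<1$ with $\rho^s>1-\eps$, and put $n=\lfloor\rho r\rfloor$. By Lemma~\ref{lem:facts}d), it suffices to bound all subsequential limits of $U_n(y)/U_r(y)$ by one constant less than $1$. We may assume that for some $j\in[s]$ we have $y=o(r^{s-j+1})$ and $y/\binom r{s-j}\to\lambda\in(0,\infty]$.

The last $y$ sets of $\binom{[r]}s$ in colex order all contain the top $j-1$ elements. Group them into blocks according to their largest remaining element, which is $(1-o(1))r$. A full block has $(1+o(1))\binom r{s-j}$ members and accounts for $(1+o(1))\binom r{t-j}$ new $t$-sets. The same description applies in $[n]$. So if $j=s$ or $\lambda=\infty$, the ratio tends to $\rho^{t-s}$.

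Otherwise put $p=(t-j)/(s-j)>1$. If a fraction $\alpha$ of a block is taken, then the rest of the block corresponds to a colex $(s-j)$-graph. Hence the part taken accounts for $(1-(1-\alpha)^p+o(1))\binom r{t-j}$ new $t$-sets. Define $h(q+\alpha)=q+1-(1-\alpha)^p$ for integers $q\ge0$ and $0\le\alpha<1$. The ratio then tends to
\[
\frac{h(\lambda')/\lambda'^{\,p}}{h(\lambda)/\lambda^p},\qquad\text{where }\lambda'=\lambda\rho^{-(s-j)}>\lambda.
\]
At a non-integer $z=q+\alpha$ we have $ph(z)-zh'(z)=p(q+1)(1-(1-\alpha)^{p-1})>0$. So $h(z)/z^p$ is strictly decreasing, and the displayed quantity is less than $1$. It is continuous in $\lambda$ and tends to $\rho^{t-s}$ as $\lambda\to0$ and as $\lambda\to\infty$. Hence its supremum is less than $1$.
\end{proof}

\subsection{Near-cliques}

\begin{defn}
A \emph{near-clique} in $\cH$ is a set of $r$ vertices spanning $(1-o(1))N_s$ edges. We add isolated vertices to $\cH$ when convenient.
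\end{defn}

\begin{lem}\label{lem:near}
An $r$-bounded $s$-graph $\cH$ with $m$ edges has a near-clique in each of the following situations.
\begin{enumerate}[a)]
\item For some fixed $q\ge s$, some $i$-set $I$ lies in $(1-o(1))\binom rq$ cliques of size $q+i$.
\item $t\ge s+i$, and some $i$-set $I$ with $d(I)>0$ lies in at least $(1-o(1))d(I)\binom r{t-i}/\binom r{s-i}$ cliques of size $t$.
\item $t\ge s+i$ and $k^t(\cH)\ge(1-o(1))mN_t/N_s>0$.
\end{enumerate}
\end{lem}

\begin{proof}
For a), put $p=s-i<q$, and consider the $q$-sets $Z$ for which $I\cup Z$ is a clique of size $q+i$. Each is a clique of the $p$-graph $\cH(I)$, which has at most $\binom rp$ edges. By Theorem~\ref{thm:kk}, $\cH(I)$ has $(1-o(1))\binom r{p+1}$ cliques of size $p+1$. By Theorem~\ref{thm:keevash}, some $r$-set $R_0$ contains all but $o(r^p)$ edges of $\cH(I)$.

Apply Theorem~\ref{thm:shearer} to the orderings of the sets $Z$ that begin with a vertex outside $R_0$. It shows that only $o(r^q)$ of the sets $Z$ are not contained in $R_0$. So almost every $q$-subset of $R_0$ is a clique of $\cH$. As $q\ge s$, almost every $s$-subset of $R_0$ is an edge.

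For b), write $d(I)=\binom x{s-i}$ with $x\le r$. Then $I$ lies in at most $\binom x{t-i}$ cliques of size $t$, which forces $x=(1-o(1))r$. So a) applies with $q=t-i$. Finally, c) implies b) by averaging over $I$.
\end{proof}

\section{Finding a Near-Clique}\label{sec:find}

In this section we prove the following proposition.

\begin{prop}\label{prop:find}
Let $i,s,t$ be as in Theorem~\ref{thm:main}. If $\cH$ is $r$-bounded, has $m\ge N_s$ edges, and satisfies $k^t(\cH)\ge G(m)-o(r^t)$, then along a subsequence $\cH$ has a near-clique.
\end{prop}

If $m/N_s$ tends to infinity or to an integer, Lemma~\ref{lem:near}c) applies. So we assume throughout the section that
\[
m/N_s\to a+\sigma,\qquad\text{where $a\ge1$ is an integer and $0<\sigma<1$.}
\]
Give each ordered $q$-tuple of distinct vertices \emph{mass} $r^{-q}$. For $q\ge s$ let $M_q=q!\,k^q(\cH)/r^q$ be the mass of the ordered $q$-cliques, so that $M_s\to a+\sigma$. Call $q$ \emph{tight} if $\liminf M_q\ge a+\sigma^{q/s}$. By hypothesis, $t$ is tight.

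For $p>1$ let $\phi_p(z)=\lfloor z\rfloor+(z-\lfloor z\rfloor)^p$. This function is continuous and strictly increasing. It is the maximum of $\sum z_l^p$ subject to $\sum z_l\le z$ and $0\le z_l\le1$, and the maximizer is unique up to order.

\subsection{An auxiliary graph}

Put $j=s$ if $t\ge3s$, and otherwise put $j=i=s/2$. In both cases $t\ge3j$. Let $\Gamma$ be the graph whose vertices are the ordered $j$-subsets of edges of $\cH$, two being adjacent when they are disjoint and their union is a clique.

Fix a vertex of $\Gamma$ and an $i$-subset $I$ of it. Its neighbors are ordered $j$-cliques of $\cH(I)$, and $\cH(I)$ has at most $r^{s-i}$ ordered edges. Since $j\ge s-i$, Theorem~\ref{thm:shearer} shows that $\Gamma$ has maximum degree at most $r^j$.

Fix $Q\ge3$, and cut each ordered $Qj$-clique into consecutive blocks $J_1,\dots,J_Q$ of length $j$. Let $E_l$ be the edge $J_l$ if $j=s$. If $j=i$, let it be the edge $J_l\cup J_{l+1}$, with indices modulo $Q$. For $f:\cH\to[0,1]$ define
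\[
\|f\|=\frac{s!}{r^s}\sum_{E\in\cH}f(E)\qquad\text{and}\qquad
\Lambda(f)=r^{-Qj}\sum\ \prod_{l=1}^Qf(E_l)^{j/s},
\]
where the second sum is over all ordered $Qj$-cliques.

\begin{lem}\label{lem:weighted}
For every $f:\cH\to[0,1]$ we have $\Lambda(f)\le\phi_{Qj/s}(\|f\|)$.
\end{lem}

\begin{proof}
Suppose $j=s$, and let $z$ be a large integer. Replace each vertex $E$ of $\Gamma$ by an independent set of $\lfloor zf(E)\rfloor$ copies. The new graph has at most $zr^s\|f\|$ vertices and maximum degree at most $zr^s$. By Theorem~\ref{thm:chase} it has at most $(zr^s+1)^Q\phi_Q(\|f\|)$ ordered $Q$-cliques. Divide by $(zr^s)^Q$ and let $z\to\infty$.

Suppose $j=i$. Let $B$ be the symmetric matrix with entry $r^{-i}f(J\cup J')^{1/2}$ at each adjacent pair $J,J'$ of $\Gamma$, and zero elsewhere. Its row sums are at most $1$, so its eigenvalues satisfy $|\lambda_l|\le1$. Also $\sum\lambda_l^2=\|f\|$. Hence $\Lambda(f)\le\tr B^Q\le\sum|\lambda_l|^Q\le\phi_{Q/2}(\|f\|)$.
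\end{proof}

\subsection{Reducing the clique size}

\begin{lem}\label{lem:descend}
Suppose that $q>3j$ is tight. Put $Q=\lceil q/j\rceil-1$ and $q_0=Qj$. Then $q_0$ is tight along a subsequence.
\end{lem}

\begin{proof}
Note that $Q\ge3$ and $s<q_0<q\le q_0+j$. For $E\in\cH$ let $y(E)$ be the mass of the $(q-s)$-tuples that extend $E$ to a $q$-clique. Since $q-s\ge s-i$, Theorem~\ref{thm:shearer}, applied to $\cH(I)$ for an $i$-set $I\subseteq E$, gives $y(E)\le1$. Put
\[
\gamma=\frac{s(q-q_0)}{q_0(q-s)}\qquad\text{and}\qquad\beta=\frac{q_0-s}{q-s}.
\]
We have $s\le2j$ and $2(Q+1)<Q^2$, so $0<\gamma<\beta<1$.

By Theorem~\ref{thm:shearer}, the tuples that extend $E$ to a $q_0$-clique have mass at least $y(E)^\beta$. So Lemma~\ref{lem:weighted} gives
\begin{equation}\label{eq:beta}
\|y^\beta\|\le M_{q_0}=\Lambda(1)\le\phi_{q_0/s}(M_s).
\end{equation}

Next choose an ordered $q$-clique uniformly at random. Let $h_p$ be the entropy of its first $p$ coordinates, minus $p\log r$. The sequence $h_p$ is concave, by symmetry and submodularity, and $h_q=\log M_q$. If $E$ is the edge formed by any $s$ fixed coordinates, then $\E\log y(E)=h_q-h_s$. Jensen's inequality, followed by concavity, gives
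\[
\log\Lambda(y^\gamma)\ge h_{q_0}+\frac{\gamma q_0}s(h_q-h_s)=h_{q_0}+\frac{q-q_0}{q-s}(h_q-h_s)\ge h_q.
\]
Using Lemma~\ref{lem:weighted} again,
\begin{equation}\label{eq:gamma}
\phi_{q_0/s}(\|y^\gamma\|)\ge M_q.
\end{equation}

Place mass $s!/r^s$ at the point $y(E)$ for each edge $E$. Along a subsequence these measures converge weakly to a measure $\nu$ on $[0,1]$. Let $\nu_0$ have mass $a$ at $1$ and mass $\sigma$ at $y_0=\sigma^{(q-s)/s}$. The integrals of $1,y^\gamma,y^\beta,y$ against $\nu_0$ are
\[
a+\sigma,\qquad a+\sigma^{q/q_0},\qquad a+\sigma^{q_0/s},\qquad a+\sigma^{q/s}.
\]
By \eqref{eq:beta}, \eqref{eq:gamma} and the tightness of $q$, the integrals of these four functions against $\nu-\nu_0$ are respectively $=0$, $\ge0$, $\le0$ and $\ge0$.

Choose a nonzero function $P(y)=A_0-A_1y^\gamma+A_2y^\beta-A_3y$ with $P(y_0)=P'(y_0)=P(1)=0$. By Descartes' rule of signs, which holds for real exponents, the four coefficients are nonzero and alternate in sign. Moreover $P$ has no further positive zeros, counted with multiplicity. So we may take every $A_l>0$, and then $P\ge0$ on $[0,1]$. Hence
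\[
0\le\int P\,d\nu=\int P\,d(\nu-\nu_0).
\]
Each of the four terms of the last integral is at most $0$, so each vanishes. In particular $\int y^\beta d\nu=a+\sigma^{q_0/s}$. By \eqref{eq:beta}, $q_0$ is tight.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:find}]
By repeated use of Lemma~\ref{lem:descend} we may assume that $3j$ is tight.

Suppose first that $j=s$. If $\Gamma$ had maximum degree at most $\zeta r^s$ for a fixed $\zeta<1$, then Theorem~\ref{thm:chase} would give
\[
\limsup M_{3s}\le\zeta^3\phi_3\bigl((a+\sigma)/\zeta\bigr)<\phi_3(a+\sigma)=a+\sigma^3.
\]
The strict inequality holds because $a\ge1$ and the maximizer for $\phi_3$ is unique. This contradicts tightness. So some vertex of $\Gamma$ has degree $(1-o(1))r^s$. Lemma~\ref{lem:near}a), with $q=s$, applies to any $i$-subset of that vertex.

Now suppose that $j=i$. Regard the adjacency function $A(u,v)$ of $\Gamma$ as an integral operator with respect to mass. Order its eigenvalues $\lambda_l\in[-1,1]$ by decreasing absolute value. We have
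\[
\sum\lambda_l^2\to a+\sigma\qquad\text{and}\qquad M_{3i}\le\sum\lambda_l^3\le\phi_{3/2}(M_s),
\]
and both outer terms on the right tend to $a+\sigma^{3/2}$. Pass to a subsequence along which each $\lambda_l$ converges. Since $\lambda_l^2\le M_s/l$, the limit may be taken termwise in $\sum\lambda_l^3$. Uniqueness of the maximizer for $\phi_{3/2}$ then gives
\begin{equation}\label{eq:spectrum}
\lambda_1,\dots,\lambda_a\to1,\qquad\lambda_{a+1}\to\sqrt\sigma,\qquad\sum_{l>a+1}\lambda_l^2\to0.
\end{equation}
Let $\chi_1,\chi_2,\dots$ be corresponding orthonormal eigenfunctions, and put $\chi=\chi_{a+1}$. Let $\pi$ be a nonnegative unit eigenfunction for the largest eigenvalue $\lambda$, which tends to $1$.

Let $D(u)=\int A(u,v)\,dv$, and let $\tau(u)$ be the mass of the $2i$-tuples extending $u$ to a $3i$-clique. If $\tau(u)\ge(1-o(1))D(u)$ for some $u$, then Lemma~\ref{lem:near}b), with $3i$ in place of $t$, finishes the proof. So suppose that $\tau\le(1-\eps)D$ everywhere, for a fixed $\eps>0$.

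We have $\tau(u)\le A^3(u,u)$, and the integral of the difference tends to $0$. Also
\[
D(u)-A^3(u,u)=\sum_l\lambda_l^2(1-\lambda_l)\chi_l(u)^2.
\]
So \eqref{eq:spectrum} gives $\eps D\le\chi^2+e$, where $e\ge0$ and $\int e\to0$. By Cauchy--Schwarz, $\lambda^2\pi^2\le D$. Therefore
\begin{equation}\label{eq:perron}
\pi\le C_\eps|\chi|+e',\qquad\text{where }e'\ge0\text{ and }\|e'\|_2\to0.
\end{equation}
Taking the inner product with $\pi$ shows that $\langle\pi,|\chi|\rangle$ is bounded away from $0$.

Let $S$ be the set of adjacent pairs $(u,v)$ with $\chi(u)\chi(v)\le0$. By \eqref{eq:spectrum}, the kernel $A-A^2$ is within $o(1)$ of $(\sqrt\sigma-\sigma)\chi(u)\chi(v)$ in $L^2$. This kernel is nonnegative on adjacent pairs, and $S$ has bounded mass. Hence $\int_S|\chi(u)\chi(v)|\to0$. For each $u$, the eigenvalue equation gives
\[
(A|\chi|)(u)-\lambda_{a+1}|\chi(u)|\le2\int_{v:(u,v)\in S}|\chi(v)|\,dv.
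\]
Multiplying by $\pi(u)$, integrating, and using \eqref{eq:perron}, we get
\[
(\lambda-\lambda_{a+1})\langle\pi,|\chi|\rangle\le2C_\eps\int_S|\chi(u)\chi(v)|+2\langle e',A|\chi|\rangle\to0.
\]
Since $\lambda-\lambda_{a+1}\to1-\sqrt\sigma>0$, this is a contradiction.
\end{proof}

\section{Removing a Near-Clique}\label{sec:remove}

A near-clique may extend to a nearly complete hypergraph on more than $r$ vertices. The degree bound then forces some edges to be missing. We need to show that these missing edges destroy enough cliques.

\subsection{A symmetrization inequality}

Let $X_1,\dots,X_t$ be independent uniform elements of a finite set. For a function $f$ of these variables, let $\bar f$ be its average over all $t!$ permutations of the variables.

\begin{lem}\label{lem:sym}
Let $0\le j<s$ with $s+j\le t$, and let $0<\theta<1$. Let $f=f(X_1,\dots,X_s)$ take values in $[0,1]$, and put $\varphi=\E[f\mid X_1,\dots,X_j]$. Suppose that $\E[f\mid X_p]\le1-\theta$ for all $p\le s$, and that $\E f$ is small enough in terms of $\theta$ and $t$. Then
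\[
\Pr(\bar f\ne0)\ge\frac{\E f}\rho-C\,\E[\bar f\varphi],\qquad\text{where }\rho=\frac{s-j}t\Bigl(1-\frac{\theta(t-s-j)}{3(t-1)}\Bigr).
\]
\end{lem}

\begin{proof}
Let $f=\sum_{P\subseteq[s]}f_P$ be the Efron--Stein decomposition. Thus $f_P$ depends only on the variables indexed by $P$, and has mean zero in each of them. Put $h=f-\varphi=\sum_{P\not\subseteq[j]}f_P$.

If $|P|=p$, then $\bar f_P$ is an average of $\binom tp$ orthogonal functions, each of norm at most $\|f_P\|_2$. So $\|\bar f_P\|_2^2\le\|f_P\|_2^2/\binom tp$. Terms with different values of $p$ are orthogonal. By Cauchy--Schwarz,
\[
\|\bar h\|_2^2\le\sum_{P\not\subseteq[j]}\rho_{|P|}\|f_P\|_2^2,\qquad\text{where }\rho_p=\frac{\binom sp-\binom jp}{\binom tp}.
\]
Here $\rho_1=(s-j)/t$. For $p\ge2$, the sequence $l\mapsto\binom l{p-1}$ is convex, and the interval $[j,s-1]$ is centered in $[0,s+j-1]$. Hence
\[
\binom sp-\binom jp=\sum_{l=j}^{s-1}\binom l{p-1}\le\frac{s-j}{s+j}\sum_{l=0}^{s+j-1}\binom l{p-1}=\frac{s-j}{s+j}\binom{s+j}p.
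\]
As $s+j\le t$, it follows that $\rho_p\le\rho_1(s+j-1)/(t-1)$ for all $p\ge2$.

Let $W=\sum_{p>j}\|f_{\{p\}}\|_2^2$. Then $W\le\E\bigl[f\sum_{j<p\le s}\E[f\mid X_p]\bigr]$. The inner sum is at most $1-\theta/2$ unless two of its terms exceed $\theta/(2s)$. By Markov's inequality and independence, this has probability $O((\E f/\theta)^2)$. So $W\le(1-\theta/3)\E f$. Since $\|h\|_2^2\le\E f$, we conclude that $\|\bar h\|_2^2\le\rho\,\E f$. Therefore
\[
\|\bar f\|_2^2=\|\bar h\|_2^2+2\E[\bar f\varphi]-\|\bar\varphi\|_2^2\le\rho\,\E f+2\E[\bar f\varphi].
\]
Now take expectations in $\mathbf 1[\bar f\ne0]\ge2\bar f/\rho-\bar f^2/\rho^2$, and note that $\rho\ge2/(3t)$.
\end{proof}

\subsection{The removal step}

\begin{prop}\label{prop:remove}
Let $t\ge s+i$ and $\delta>0$. Suppose that $\cH$ is $r$-bounded and has a near-clique. Then there is a set $F$ of $(1+o(1))N_s$ edges with the following property. For large $r$, the number $\kappa$ of $t$-cliques containing an edge of $F$ satisfies:
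\begin{enumerate}[a)]
\item if $|F|\ge N_s$, then $\kappa\le N_t+k(|F|-N_s)$;
\item if $|F|<N_s$, then $\kappa\le L(|F|)$ and $\kappa\le N_t-(1-\delta)U_r(N_s-|F|)$.
\end{enumerate}
In both cases $\kappa\le G(|F|)$.
\end{prop}

\begin{proof}
Fix $\theta>0$, small in terms of $\delta$ and $t$. The $o(\cdot)$ terms may depend on $\theta$, but $c$, $C$ and the $O(\cdot)$ terms do not.

\medskip\noindent\emph{Step 1: the set $F$.}
Let $R_0$ be the near-clique. Let $R$ consist of all vertices that form an edge with at least $2\theta\binom r{s-1}$ of the $(s-1)$-subsets of $R_0$. All but $o(r)$ vertices of $R_0$ lie in $R$. The degrees of the $i$-subsets of $R_0$ sum to at most $\binom siN_s$, and the edges inside $R_0$ contribute $(1-o(1))\binom siN_s$. So $o(N_s)$ edges have exactly $s-1$ vertices in $R_0$, and hence $|R\setminus R_0|=o(r)$. It follows that a vertex forms an edge with $s-1$ independent uniform elements of $R$ with probability
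\begin{equation}\label{eq:links}
\text{at least $\theta$ if it lies in $R$,}\qquad\text{and at most $3\theta$ otherwise.}
\end{equation}

Write $n=|R|=(1+\xi)r$. Then $\xi=o(1)$, and either $\xi=0$ or $|\xi|\ge1/r$. Therefore $\binom nq/\binom rq=1+q\xi+O(\xi^2)$ for $q\le t$, and
\[
\beta:=1-\binom{r-i}{s-i}\Big/\binom{n-i}{s-i}=(s-i)\xi+O(\xi^2).
\]
Let $u$ be the proportion of $s$-subsets of $R$ that are not edges, and let $w$ be the proportion of $t$-subsets that are not cliques. Then $u\le w\le Cu=o(1)$.

For $I\in\binom Ri$, let $u(I)$ be the proportion of non-edges among the $s$-subsets of $R$ containing $I$. Let $x(I)\binom{n-i}{s-i}$ be the number of edges that contain $I$ and are not contained in $R$. The degree bound says that
\begin{equation}\label{eq:budget}
0\le x(I)\le u(I)-\beta.
\end{equation}
Call $I$ \emph{good} if at most a proportion $\theta$ of the $t$-subsets of $R$ containing $I$ are not cliques. For good $I$ we have $u(I)\le\theta$, and so $x(I)\le2\theta$. Let $x$ be the average of $x(I)\mathbf 1[I\text{ is good}]$ over $I\in\binom Ri$. By \eqref{eq:budget}, $x\le u-\beta$.

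Let $F$ be the set of edges that contain a good $i$-set, and let $m_1=(1-u)\binom ns$ be the number of edges inside $R$. At most a proportion $w/\theta$ of the $i$-subsets of $R$ are not good. By Theorem~\ref{thm:shearer}, at most $(w/\theta)^{s/i}n^s=o(u)N_s$ of the $s$-subsets of $R$ contain no good $i$-set. Hence
\begin{equation}\label{eq:size}
m_1+x\binom ns-o(u)N_s\le|F|\le m_1+CxN_s.
\end{equation}
In particular $|F|=(1+o(1))N_s$.

\medskip\noindent\emph{Step 2: cliques that leave $R$.}
Put $\alpha=2^{-t}$. We claim that
\begin{equation}\label{eq:cross}
\kappa\le k^t(\cH[R])+C\theta^\alpha xN_t.
\end{equation}
It suffices to show that a good set $I$ lies in at most $C\theta^\alpha x(I)r^{t-i}$ cliques $T$ of size $t$ with $T\not\subseteq R$. Put $p=s-i$ and $q=t-i$.

Suppose that $T$ has at least two vertices outside $R$. List $T\setminus I$ with two such vertices first. Every projection of these lists to $p$ coordinates has size at most $r^p$. Those that use one of the first two coordinates have size at most $Cx(I)r^p$, and there are at least $\binom{q-1}{p-1}+1$ of them. By Theorem~\ref{thm:shearer}, the number of such $T$ is at most $Cx(I)^{1+\alpha}r^q\le C\theta^\alpha x(I)r^q$.

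Now consider the cliques $T$ whose only vertex outside $R$ is a given vertex $z$. Let $e_zr^{p-1}$ be the number of edges that contain $I$ and have $z$ as their only vertex outside $R$. Then $\sum_ze_z\le Cx(I)r$. The set $T\setminus(I\cup\{z\})$ has $q-1\ge s-1$ vertices, so by \eqref{eq:links} there are at most $C\theta r^{q-1}$ such cliques. If $p=1$, then $e_z\in\{0,1\}$, and there are none unless $e_z=1$. If $p\ge2$, Theorem~\ref{thm:shearer} also bounds their number by $Ce_z^{(q-1)/(p-1)}r^{q-1}$. In either case there are at most $C\theta^\alpha e_zr^{q-1}$ of them. Summing over $z$ proves \eqref{eq:cross}.

\medskip\noindent\emph{Step 3: cliques inside $R$.}
We apply Lemma~\ref{lem:sym} twice, with $X_1,\dots,X_t$ uniform in $R$. Let $f_0$ be the indicator that $X_1,\dots,X_s$ are distinct and form a non-edge. By \eqref{eq:links}, the lemma applies to every $f$ with $0\le f\le f_0$. For any such $f$ we have
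\[
\Pr(\bar f\ne0)\le w+O(u/n)\le(1+O(1/n))w.
\]

First take $f=f_0$ and $j=0$. Then $\varphi=\E f=(1-O(1/n))u$, and the lemma gives $w\ge(t/s+c\theta)u$. By Lemma~\ref{lem:facts}a), $L(m_1)\ge\binom nt\bigl(1-(t/s+o(1))u\bigr)$. After decreasing $c$, we obtain
\begin{equation}\label{eq:first}
k^t(\cH[R])\le L(m_1)-c\theta uN_t.
\end{equation}

Next suppose that $\xi\ge0$, so that $\beta\ge0$. Write $I=\{X_1,\dots,X_i\}$. Take $j=i$, and let $f=f_0$ when $I$ is good and $f=f_0\beta/u(I)$ otherwise, with $0/0=0$. By \eqref{eq:budget} we have $0\le f\le f_0$. Put $y(I)=(u(I)-\beta)\mathbf 1[I\text{ is good}]$, and let $y\ge x$ be its average over $\binom Ri$.

If $X_1,\dots,X_i$ are distinct, then $\varphi$ equals $\beta+y(I)$ multiplied by the probability $1-O(1/n)$ that $X_1,\dots,X_s$ are distinct. Otherwise $\varphi=0$. If $I$ is good, then $\E[\bar f\mid X_1,\dots,X_i]\le\theta+O(1/n)\le2\theta$. Thus
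\[
\E f=(1-O(1/n))(\beta+y)\qquad\text{and}\qquad\E[\bar f\varphi]\le\beta(\beta+y)+2\theta y.
\]
Since $\rho\le1$, $\theta$ is small, and $\beta/n=O(\xi^2)$, the lemma gives $w\ge\beta/\rho+y/2-O(\xi^2)$.

Define $\eta$ by $k^t(\cH[R])=(1-w)\binom nt=(1-\eta)N_t$. For $\xi\ge0$ we have $\eta\ge w-t\xi-O(\xi^2)$, and so
\begin{equation}\label{eq:second}
\eta\ge x/2+c\theta(t-s-i)\xi-O(\xi^2)\qquad\text{if }\xi\ge0.
\end{equation}
For $\xi<0$ we have directly $\eta\ge(1-o(1))(w+t|\xi|)\ge x/2$, because $x\le u+|\beta|$.

\medskip\noindent\emph{Step 4: conclusion.}
By \eqref{eq:size} and Lemma~\ref{lem:facts}a), $L(|F|)\ge L(m_1)+xN_t-o(u)N_t$. With \eqref{eq:cross} and \eqref{eq:first}, this gives $\kappa\le L(|F|)$, the first bound in b).

Put $\mu=1-m_1/N_s$ and $\Theta=u+|\xi|$. Then $\mu=u-s\xi+o(\Theta)$, so $\Theta\le2(u+|\mu|)$. By \eqref{eq:first},
\[
\eta\ge(t/s+o(1))\mu+c\theta u.
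\]

Suppose that $\mu\ge-\theta^2\Theta$. The last two inequalities give $\eta\ge c\theta\Theta/4$. Hence $\xi^2=o(\eta)$, and Step 3 gives $x\le3\eta$ whatever the sign of $\xi$. By \eqref{eq:cross},
\[
\kappa\le N_t-(1-\delta/2)\eta N_t.
\]
This proves a) if $|F|\ge N_s$. If $|F|<N_s$, then \eqref{eq:size} gives $N_s-|F|\le\max(N_s-m_1,0)+o(\eta)N_s$. When $m_1\le N_s$, Theorem~\ref{thm:kk} gives $U_r(N_s-m_1)\le\eta N_t$. So Lemma~\ref{lem:facts}c) yields $U_r(N_s-|F|)\le(1+o(1))\eta N_t$, which proves b).

Finally suppose that $\mu<-\theta^2\Theta$. Then $m_1>N_s$, so $\xi\ge1/r$. By \eqref{eq:size}, $|F|-N_s\ge\theta^2\xi N_s/2$, which tends to infinity. By \eqref{eq:cross} and \eqref{eq:second},
\[
\kappa\le\bigl(1-c\theta(t-s-i)\xi+O(\xi^2)\bigr)N_t.
\]
If $t>s+i$, this is at most $N_t$. If $t=s+i$, then $t/s<2$, and
\[
k(|F|-N_s)\ge c(\theta^2\xi)^{t/s}N_t
\]
exceeds the error term $O(\xi^2)N_t$ because $\xi\to0$. In both cases a) holds.
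\end{proof}

\section{Extremal Hypergraphs and the Threshold}\label{sec:extremal}

\subsection{The upper bounds}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:local}]
We run one induction for two classes $\cF_r$ of $s$-graphs. For Theorem~\ref{thm:main}, let $\cF_r$ be the class of all $r$-bounded $s$-graphs.

If Theorem~\ref{thm:local} were false, there would be a sequence of counterexamples with $r\to\infty$ and $\min(b,N_s-b)=o(N_s)$. Each has more than $g(m)$ cliques of size $t$. So for some function $\eps_1(r)\to0$ they all satisfy
\begin{equation}\label{eq:deficit}
mN_t/N_s-k^t(\cH)\le\eps_1(r)N_t.
\end{equation}
In this case let $\cF_r$ be the class of $r$-bounded $s$-graphs satisfying \eqref{eq:deficit}.

It suffices to prove conclusions a) and b) of Theorem~\ref{thm:main} for both classes. Each class has two properties. First, any sequence $\cH\in\cF_r$ with $m\ge N_s$ and $k^t(\cH)\ge G(m)-o(r^t)$ has a near-clique along a subsequence, by Proposition~\ref{prop:find} or Lemma~\ref{lem:near}c). Second, if $F$ is then given by Proposition~\ref{prop:remove}, we have $\cH\setminus F\in\cF_r$, because $\kappa\le G(|F|)\le|F|N_t/N_s$.

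Suppose that a) fails for infinitely many $r$, and for each take a counterexample in $\cF_r$ with the fewest edges. By Theorem~\ref{thm:kk} it has $m>N_s$. For large $r$ in a subsequence, we can therefore remove $F$, and
\[
k^t(\cH)=k^t(\cH\setminus F)+\kappa\le G(m-|F|)+G(|F|)\le G(m).
\]
This contradiction proves a).

For b), take $\delta$ from Lemma~\ref{lem:strict}, applied with $\eps/4$. For $m=aN_s+b$ with $0\le b<N_s$, put
\[
\psi(m)=g(m)+\delta\frac{N_t}{N_s}\max\bigl(b-(1-\eps)N_s,\,0\bigr).
\]
We show that for large $r$ every $\cH\in\cF_r$ has $k^t(\cH)\le\psi(m)$, which implies b). Otherwise take minimal counterexamples again. They have $m>N_s$ by Theorem~\ref{thm:kk}. They also have $b\le(1-\eps/2)N_s$, since for larger $b$ Lemma~\ref{lem:facts}b) gives $\psi(m)\ge G(m)$. As $k^t(\cH)>G(m)-r^{t-1}$, we obtain $F$ from Proposition~\ref{prop:remove}. There are three cases, and in each of them $y=o(N_s)$.

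If $|F|=N_s-y$ with $y>0$, then Lemmas~\ref{lem:strict} and~\ref{lem:facts}c) give
\[
\psi(m-|F|)\le\psi(m)-N_t+(1-2\delta)U_r(y)+\delta y\frac{N_t}{N_s}\le\psi(m)-N_t+(1-\delta)U_r(y).
\]
The right side is at most $\psi(m)-\kappa$.

If $|F|=N_s+y$ with $0\le y\le b$, then superadditivity of $k$ gives
\[
\psi(m-|F|)\le\psi(m)-N_t-k(y)\le\psi(m)-\kappa.
\]
In these two cases, minimality gives $k^t(\cH)\le\psi(m)$.

If $|F|=N_s+y$ with $y>b$, then Theorem~\ref{thm:kr} gives
\[
k^t(\cH\setminus F)\le(a-1)N_t-(y-b)N_t/N_s.
\]
Since $\cC_s(y)$ has $o(r)$ vertices, $k(y)-k(b)\le(y-b)\,o(r^{t-s})$. Adding $\kappa\le N_t+k(y)$, we get $k^t(\cH)\le aN_t+k(b)\le\psi(m)$. Every case yields a contradiction, which proves b).
\end{proof}

Theorem~\ref{thm:main} also sharpens the bound of \cite{KR} for hypergraphs with a given number of $u$-cliques.

\begin{cor}
Let $u\ge s$ and $t\ge3u$, and let $r$ be large. Suppose that an $r$-bounded $s$-graph has $a\binom ru+\binom xu$ cliques of size $u$, where $t-1\le x<r$. Then it has at most $a\binom rt+\binom xt$ cliques of size $t$. For integer $x$, equality holds for $aK_r^{(s)}\cup K_x^{(s)}$.
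\end{cor}

\begin{proof}
Applying Theorem~\ref{thm:kk} to neighborhoods shows that each $i$-set lies in at most $\binom{r-i}{u-i}$ cliques of size $u$. Now apply Theorem~\ref{thm:main}a) to the $u$-graph formed by these cliques.
\end{proof}

\subsection{A construction below the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Fix a large even integer $p$, and put $n=r-s+p(s+i-1)/2$. For large $r$ there is a complete multipartite graph on $n$ vertices whose parts all have size $p$ or $p+1$. Let $\cH$ be the $s$-graph of its $s$-cliques. For $q\ge s$, the $q$-cliques of $\cH$ are exactly those of the graph.

An $l$-clique of the graph has between $n-l(p+1)$ and $n-lp$ common neighbors. So, by the inequality of arithmetic and geometric means, every $i$-set $I$ satisfies
\[
(s-i)!\,d(I)\le\prod_{l=i}^{s-1}(n-lp)\le\Bigl(n-\frac{p(s+i-1)}2\Bigr)^{s-i}=(r-s)^{s-i}.
\]
Hence $\cH$ is $r$-bounded. The same bounds on common neighbors show that, for $q\in\{s,t\}$,
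\[
q!\Bigl(k^q(\cH)-\binom rq\Bigr)=\Bigl(\frac{pq(s+i-q)}2+O(1)\Bigr)r^{q-1}+O_p(r^{q-2}),
\]
where the $O(1)$ term is bounded independently of $p$. Since $s<t<s+i$, we can fix $p$ so that the coefficient of $r^{q-1}$ is at least $1$ for both values of $q$.

Thus $\cH$ has $N_s+b$ edges with $b=\Theta(r^{s-1})$, and it has $N_t+\Theta(r^{t-1})$ cliques of size $t$. On the other hand $L(b)=O(r^{t-t/s})=o(r^{t-1})$. Adding $a-1$ disjoint copies of $K_r^{(s)}$ completes the proof.
\end{proof}

\section{Open Problems}\label{sec:open}

\begin{problem}
Is $k^t(\cH)\le g(m)$ for every $r$-bounded $s$-graph with $m$ edges, whenever $t\ge s+i$? Our results leave three gaps.
\begin{enumerate}[a)]
\item If $s\ne2i$ and $s+i\le t<3s$, we treat only remainders close to $0$ or to $N_s$. To obtain Theorem~\ref{thm:main} in this range it would suffice to extend Proposition~\ref{prop:find}, since the rest of the proof uses only $t\ge s+i$.
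\item For $b=(1-o(1))N_s$ we obtain $G(m)$ rather than $g(m)$. These bounds differ by at most $r^{t-1}$.
\item We need $r$ to be large in terms of $t$.
\end{enumerate}
\end{problem}

\begin{problem}
What is the maximum number of $t$-cliques when $s<t<s+i$? The first case is that of $4$-cliques in $3$-graphs with bounded $2$-degree.
\end{problem}

\end{document}
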